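\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\Large\textbf{Online Learning from Three Particles without Propagation of Chaos}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
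\maketitle

\begin{abstract}
We study online estimation of the drift parameter of $N$ interacting diffusions from the trajectories of three of them. For convex potentials, Sharrock, Kantas and Pavliotis bounded the mean square error of their estimator by, at best, $O(\gamma_t+N^{-1/2})$, where $\gamma_t$ is the learning rate. We prove the sharp bound $O(\gamma_t+N^{-2})$ in every dimension, and show that an explicit change of weights, depending only on $N$, removes the second term. With $M$ triples of particles, the leading term becomes $\gamma_t/M$. The corrected estimator satisfies a studentised central limit theorem uniformly in $N$. We assume moment bounds and a convexity condition on the time-averaged likelihood. We do not assume convex potentials, uniform propagation of chaos, or non-degenerate noise. In particular, the results hold uniformly over $N\ge3$ for the double-well model at any temperature and for the FitzHugh--Nagumo model. The main tool is a mixing theorem: the system forgets the labels of its particles at an exponential rate independent of $N$, however slowly its empirical measure mixes.
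\end{abstract}

\section{Introduction}

The likelihood of an interacting particle system (IPS) involves the trajectories of all $N$ particles, which are often unavailable. Sharrock, Kantas and Pavliotis \cite{SKP} constructed an online estimator $\hat\theta_t$ of the drift parameter $\theta_0$ which uses only three trajectories. Assuming convex potentials, non-degenerate noise, and a strongly convex asymptotic negative log-likelihood, they proved \cite[Theorems 30 and 34]{SKP} that
\begin{equation}\label{eq:old}
\E|\hat\theta_t-\theta_0|^2\le C\big(\gamma_t+\rho(N)^2+N^{-1/(1+\alpha)}\big).
\end{equation}
Here $\gamma_t$ is the learning rate and $\alpha\ge0$ measures the degeneracy of the convexity of the potentials. The term $\rho(N)^2$ equals $N^{-1/2}$, $N^{-1/2}\log(1+N)$ or $N^{-2/d}$ in dimension $d<4$, $d=4$ or $d>4$. Their central limit theorem at $\theta_0$ \cite[Theorem 37]{SKP} requires the last two terms in \eqref{eq:old} to be $o(\gamma_t)$, and hence $N\gg\gamma_t^{-2}$.

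These results are obtained by comparing the IPS with its mean-field limit, uniformly in time. Such a comparison is not available when there is a phase transition. Yet the simulations in \cite{SKP} suggest that the method still works in that case, and also with degenerate noise, and the hypoelliptic case is left there as an open problem. We show that the comparison can be avoided. This gives sharp rates and covers both situations.

\subsection{Contributions}

\paragraph{Methodology.} We embed the estimator of \cite{SKP} in a family indexed by a weight $\eps$. The original estimator has $\eps=0$. The choice $\eps=1/N$ uses the same observations and has no finite-particle bias. We also give an online estimate of the error covariance.

\paragraph{Theory.} For $M$ triples of particles, we prove that the mean square error is at most a constant times
\[
\gamma_t/M+(\eps-1/N)^2,
\]
up to a transient term (Theorem~\ref{thm:rate}). The constant does not depend on $N$ or $M$. This improves \eqref{eq:old}, and also the coefficient $K_1+K_2/M$ of $\gamma_t$ in \cite[Corollary 33]{SKP}. We then prove a studentised central limit theorem (Theorem~\ref{thm:clt}). For $\eps=1/N$ it needs no relation between $N$ and $t$. For $\eps=0$ it needs $N\gg\gamma_t^{-1/2}$. Neither this condition nor the term $N^{-2}$ can be improved (Proposition~\ref{prop:sharp}).

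\paragraph{Applications.} We verify our assumptions, uniformly over $N\ge3$, for the double-well model on both sides of its phase transition and for the hypoelliptic FitzHugh--Nagumo model.

\subsection{Related Work}

\paragraph{Parameter Estimation in IPSs.} Stochastic gradient descent in continuous time was analysed in \cite{SS17,SS20} and applied to fully observed IPSs in \cite{SKPP}. The closest work to ours is \cite{SKP}, from which we take the three-particle construction. Its authors later introduced a different estimator, which needs only one observed particle but simulates two auxiliary systems \cite{SKP2}. In \cite{SKP3} they bound the bias of that method, for one or several species, by the sum of the reciprocals of the real and simulated population sizes, under global Lipschitz and contraction conditions. They also prove a central limit theorem with an estimable covariance. It holds for fixed populations and is centred at the biased limit. Online covariance estimation by batch means for ergodic Markovian data is studied in \cite{RB}.

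\paragraph{Ergodicity of IPSs.} Below a critical temperature, the mean-field equation can have several equilibria \cite{Dawson}, and the IPS can take a time exponential in $N$ to move between them \cite{Mon}. Mixing estimates for the whole system then cannot be uniform in $N$. We need only the mixing of labels. To prove it, we adapt the proof of Harris' theorem by Hairer and Mattingly \cite{HM}, with symmetric functions in the role of constants. The minorisation step uses the known method of coupling by a control and a change of measure; see, e.g., \cite{GW}.

\subsection{Paper Organisation}
Section~\ref{sec:prelim} sets out the model and Section~\ref{sec:method} defines the estimators. Section~\ref{sec:theory} states the results, Section~\ref{sec:examples} treats three examples, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

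\subsection{Notation}
We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_r$ for the $\mathrm L^r$ norm of a random variable, and $\preceq$ for the order on symmetric matrices. A configuration $\bx=(x^1,\dots,x^N)\in(\R^d)^N$, $N\ge3$, has empirical measure $\mu^{\bx}$. For even $q$, we set
\[
U_q(\bx)=1+|x^1|^q+|x^2|^q+|x^3|^q+\mu^{\bx}(|\cdot|^q).
\]
A function of $\bx$ is \emph{symmetric} if it is invariant under all permutations of the particles. It is \emph{tagged} if it is invariant under permutations of the particles $4,\dots,N$. We write $\Sym f$ for the average of $f$ over all permutations. The positive constants $C,c$ may change from line to line, and do not depend on $N$ unless we say so.

\subsection{The Model}
Let $B(\theta,x,\mu)=\int b(\theta,x,y)\,\mu(\dd y)$. The data come from the system
\begin{equation}\label{eq:ips}
\dd x_t^i=B(\theta_0,x_t^i,\mu_t^N)\,\dd t+\sigma\,\dd w_t^i,\qquad \mu_t^N=\mu^{\bx_t},\qquad i=1,\dots,N.
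\end{equation}
The $w^i$ are independent Brownian motions for a filtration $(\cF_t)$, and the known matrix $\sigma\in\R^{d\times d}$ may be singular. We write $P_t$ for the semigroup and $\E_{\bx}$ for the expectation given $\bx_0=\bx$. The semigroup commutes with permutations of the particles. In \cite{SKP}, $\sigma$ is invertible and $b(\theta,x,y)=-\nabla V(\theta,x)-\nabla W(\theta,x-y)$.

\subsection{Model Assumptions}

\begin{assumption}\label{a:reg}
The set $\Theta\subset\R^p$ is bounded, open and convex, and contains $\theta_0$. For $k=0,1,2,3$, the derivative $\partial_\theta^kb$ is continuous on $\Theta\times\R^{2d}$ and bounded by $C(1+|x|^m+|y|^m)$, for some integer $m\ge1$. The function $b(\theta_0,\cdot,\cdot)$ is locally Lipschitz.
\end{assumption}

Thus $b$ and its first two derivatives in $\theta$ extend continuously to $\bar\Theta$.

\begin{assumption}\label{a:noise}
There are $D\in\R^{d\times d}$ and $a\in\R^d$ such that $b(\theta_0,x,y)-Dx-a$ lies in the range of $\sigma$ for all $x,y$, and $[\sigma,D\sigma,\dots,D^{d-1}\sigma]$ has rank $d$.
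\end{assumption}

This is automatic if $\sigma$ is invertible.

\begin{assumption}\label{a:mom}
The law of $\bx_0$ is exchangeable, and \eqref{eq:ips} does not explode. For every even $q$, we have $\sup_N\E|x_0^1|^q<\infty$, and there are $C,c$ such that, for all $N$, $\bx$ and $t$,
\[
\E_{\bx}|x_t^1|^q\le C+Ce^{-ct}\big(|x^1|^q+\mu^{\bx}(|\cdot|^q)\big).
\]
\end{assumption}

By symmetry, this gives
\begin{equation}\label{eq:lyap}
P_tU_q\le C+Ce^{-ct}U_q .
\end{equation}
It can be checked as follows.

\begin{proposition}\label{prop:mom}
Write $b=b(\theta_0,\cdot,\cdot)$. Suppose that Assumption~\ref{a:reg} holds and that, for some inner product on $\R^d$ and all $x,x',y$,
\begin{equation}\label{eq:diss}
\begin{aligned}
\langle x-x',b(x,y)-b(x',y)\rangle&\le C-c|x-x'|^2,\\
\langle x,b(x,y)\rangle+\langle y,b(y,x)\rangle&\le C-c(|x|^2+|y|^2).
\end{aligned}
\end{equation}
Then Assumption~\ref{a:mom} holds for all exchangeable initial laws whose moments are bounded in $N$.
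\end{proposition}
\begin{proof} See Appendix~\ref{app:prelim}. \end{proof}

\subsection{The Likelihood Function}
Let $\Lambda$ be the pseudo-inverse of $\sigma\sigma^\top$. Let $g=\partial_\theta b$ and $G=\partial_\theta B$, with values in $\R^{p\times d}$. Define
\[
L(\theta,\mu)=\frac12\int\big|\Lambda^{1/2}\big(B(\theta,x,\mu)-B(\theta_0,x,\mu)\big)\big|^2\mu(\dd x).
\]
For invertible $\sigma$, the negative log-likelihood ratio of the full system is $N\int_0^tL(\theta,\mu_s^N)\,\dd s$ plus a martingale. For every $\mu$ with finite moments,
\[
\partial_\theta L(\theta_0,\mu)=0,\qquad \partial_\theta^2L(\theta_0,\mu)=\int (G\Lambda G^\top)(\theta_0,x,\mu)\,\mu(\dd x).
\]
The objective in \cite{SKP} is $\mathcal L=L(\cdot,\pi)$, where $\pi$ is the mean-field equilibrium, which is unique under their assumptions.

\section{Methodology}\label{sec:method}

\subsection{An Exactly Unbiased Gradient}
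Write $b^{ij}=b(\theta,x^i,x^j)$ and $g^{ij}=g(\theta,x^i,x^j)$. For distinct $i,j,k$ and $\eps\in[0,1/3]$, set
\[
g_\eps^{ij}=\eps g^{ii}+(1-\eps)g^{ij},\qquad b_\eps^{ijk}=\eps b^{ii}+\eps b^{ij}+(1-2\eps)b^{ik}.
\]
For $\eps=1/N$, every configuration satisfies
\begin{equation}\label{eq:avg}
\frac1{N-2}\sum_{k\ne i,j}b_{1/N}^{ijk}=B(\theta,x^i,\mu^{\bx}),\qquad
\frac1{N-1}\sum_{j\ne i}g_{1/N}^{ij}=G(\theta,x^i,\mu^{\bx}).
\end{equation}
Define the tagged function $H_\eps(\theta,\bx)=g_\eps^{12}\Lambda\big[b_\eps^{123}-B(\theta_0,x^1,\mu^{\bx})\big]$. Averaging over $k$, then $j$, then $i$ gives
\begin{equation}\label{eq:exact}
\Sym H_{1/N}(\theta,\bx)=\partial_\theta L(\theta,\mu^{\bx}).
\end{equation}
This is an instance of the classical rewriting of a $V$-statistic as a $U$-statistic \cite{Hoeffding}.

\subsection{The Algorithm}
A \emph{design} is a set $\cC$ of $M\ge1$ ordered triples of distinct labels, in which each label occurs at most three times. A single triple is a design, and so are the cyclic triples formed from $M$ particles in \cite{SKP}. Starting from any point of $\bar\Theta$, we solve
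\begin{equation}\label{eq:est}
\dd\hat\theta_t=-\frac{\gamma_t}M\sum_{(i,j,k)\in\cC}g_\eps^{ij}(\hat\theta_t,\bx_t)\,\Lambda\big[b_\eps^{ijk}(\hat\theta_t,\bx_t)\,\dd t-\dd x_t^i\big]-\dd K_t .
\end{equation}
As in \cite{SKP3}, $K$ is the normal reflection which keeps $\hat\theta_t$ in $\bar\Theta$. It is continuous, has locally bounded variation, moves only when $\hat\theta_t\in\partial\Theta$, and satisfies
\begin{equation}\label{eq:refl}
\langle\hat\theta_t-\theta,\dd K_t\rangle\ge0\qquad\text{for all }\theta\in\bar\Theta .
\end{equation}
After localisation in $\bx_t$, the coefficients are Lipschitz in $\theta$, so there is a unique solution \cite{Tanaka}. In \cite{SKP} the iterates are assumed never to leave $\Theta$. In that case $K=0$, and \eqref{eq:est} with $\eps=0$ is their estimator. We do not need this assumption.

\subsection{An Online Covariance Estimate}
Divide time into blocks by setting $t_0=0$ and
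\begin{equation}\label{eq:blocks}
t_{n+1}=t_n+T_n,\qquad T_n=\lceil\gamma_{t_n}^{-2/3}\rceil .
\end{equation}
For the design $\{(1,2,3)\}$, let $\Delta_n=\hat\theta_{t_{n+1}}-\hat\theta_{t_n}$ and
\[
\hat A_n=\gamma_{t_n}\int_{t_n}^{t_{n+1}}\big[g_\eps^{12}\Lambda(\partial_\theta b_\eps^{123})^\top\big](\hat\theta_{t_n},\bx_s)\,\dd s .
\]
Let $\hat\Sigma_t$ be constant on each $[t_n,t_{n+1})$, with $\hat\Sigma_0=0$ and
\begin{equation}\label{eq:cov}
\hat\Sigma_{t_{n+1}}=\Pi\big[(I-\hat A_n)\hat\Sigma_{t_n}(I-\hat A_n)^\top+\Delta_n\Delta_n^\top\big],\qquad \Pi[X]=\frac{X}{\max(1,|X|)}.
\end{equation}
This uses only the three observed paths.

\section{Theoretical Results}\label{sec:theory}

\subsection{Preliminary Results}
Part (a) of the following theorem takes the place of propagation of chaos in our analysis. Part (b) is the usual Harris theorem.

\begin{theorem}[Mixing of labels]\label{thm:mix}
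Suppose that Assumptions~\ref{a:reg}--\ref{a:mom} hold, and let $q\ge2m$ be even.
\begin{enumerate}
\item[(a)] There are $C,c$, independent of $N$, such that every measurable tagged $f$ with $|f|\le U_q$ satisfies
\[
|P_tf-P_t\Sym f|\le Ce^{-ct}U_q,\qquad t\ge0 .
\]
\item[(b)] For each $N$ there is a unique invariant law $\pi^N$. If $|f|\le U_q$, then $|P_tf-\pi^N(f)|\le C_Ne^{-c_Nt}U_q$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:prelim}. \end{proof}

We also need the data to identify $\theta_0$. Fix a set $\cN\subseteq\{3,4,\dots\}$ of system sizes.

\begin{assumption}\label{a:conv}
There are $\eta>0$, $C$ and $q$ such that, for all $N\in\cN$, $\theta\in\bar\Theta$, $\bx$ and $T\ge0$,
\[
\E_{\bx}\int_0^T\big\langle\theta-\theta_0,\partial_\theta L(\theta,\mu_s^N)\big\rangle\,\dd s\ge\big(\eta T-CU_q(\bx)\big)|\theta-\theta_0|^2 .
\]
\end{assumption}

This follows from strong convexity of the asymptotic negative log-likelihood, even if there are several possible long-run behaviours. Call a stationary continuous process $(\mu_t)_{t\ge0}$ of probability measures a \emph{stationary regime} if $\E\mu_0(|\cdot|^q)<\infty$ for all $q$, and its paths are almost surely weak solutions of
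\begin{equation}\label{eq:fp}
\partial_t\mu_t=-\nabla\cdot\big(B(\theta_0,\cdot,\mu_t)\mu_t\big)+\tfrac12\nabla\cdot(\sigma\sigma^\top\nabla\mu_t).
\end{equation}
Examples are an equilibrium, and a periodic solution with a uniformly distributed phase.

\begin{proposition}\label{prop:conv}
In (a)--(c), suppose that Assumptions~\ref{a:reg}--\ref{a:mom} hold.
\begin{enumerate}
\item[(a)] Let $\eta_0\ge0$. Suppose that $\E\,\partial_\theta^2L(\theta,\mu_0)\succ\eta_0I$ for every $\theta\in\bar\Theta$ and every stationary regime. Then Assumption~\ref{a:conv} holds for some $\eta>\eta_0$, with $\cN$ containing all large $N$.
\item[(b)] If $\int L(\cdot,\mu^{\bx})\,\pi^N(\dd\bx)$ is $\eta$-strongly convex, then Assumption~\ref{a:conv} holds with $\cN=\{N\}$.
\item[(c)] Suppose that $b$ is affine in $\theta$. Suppose also that $x\mapsto\Lambda G(\theta_0,x,\mu)^\top u$ is not identically zero whenever $u\ne0$ and $\mu$ has finite moments. Then Assumption~\ref{a:conv} holds with $\cN=\{3,4,\dots\}$.
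\item[(d)] Suppose that $\Theta$ is convex and that Assumptions 2, 3(a), 5 and 29 of \cite{SKP} hold (i.i.d.\ initial values with finite moments, convex potentials, regularity, and strong convexity of $\mathcal L$). Then Assumptions~\ref{a:reg}--\ref{a:mom} hold. Assumption~\ref{a:conv} holds for all large $N$, with any $\eta$ below the convexity constant of $\mathcal L$.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{app:prelim}. \end{proof}

The unconfined case \cite[Assumption 3(b)]{SKP} is discussed in Appendix~\ref{app:unconfined}.

\subsection{Main Results}

\begin{assumption}\label{a:lr}
The learning rate is positive, non-increasing, continuously differentiable, and tends to zero. Moreover, $\ell:=\limsup_{t\to\infty}\frac{\dd}{\dd t}\gamma_t^{-1}<2\eta$.
\end{assumption}

For $\gamma_t=\gamma_0(1+t)^{-\beta}$, this holds with $\ell=0$ if $0<\beta<1$. It holds with $\ell=1/\gamma_0$ if $\beta=1$ and $2\eta\gamma_0>1$.

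\subsubsection{Convergence Rates}

\begin{theorem}\label{thm:rate}
Suppose that Assumptions~\ref{a:reg}--\ref{a:mom}, \ref{a:conv} and \ref{a:lr} hold. Let $1\le r<\infty$, and let $\kappa\ge1/2$ satisfy $\kappa\ell<\eta$. There is a constant $C$ such that, for all $t\ge0$, all $N\in\cN$, all $\eps\in[0,1/3]$ and all designs,
\[
\|\hat\theta_t-\theta_0\|_r\le C\Big(\sqrt{\gamma_t/M}+\Big|\eps-\frac1N\Big|+\gamma_t^\kappa\Big).
\]
In particular, $\E|\hat\theta_t-\theta_0|^2\le C(\gamma_t+N^{-2})$ if $\eps=0$, and $\E|\hat\theta_t-\theta_0|^2\le C\gamma_t$ if $\eps=1/N$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:rate}. \end{proof}

\begin{remark}
The term $\gamma_t^\kappa$ contains the effect of the initial estimate. When $\ell=0$, the exponent $\kappa$ is arbitrary. For $\gamma_t=\gamma_0/(1+t)$ and $\eps=1/N$, the leading term of the bound on the mean square error is $1/(Mt)$. This is the Cram\'er--Rao order when the particles do not interact.
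\end{remark}

\subsubsection{Central Limit Theorem}
If there are several stationary regimes, the error covariance can depend on the phase which the system currently occupies. We therefore normalise by $\hat\Sigma_t$.

\begin{theorem}\label{thm:clt}
Suppose that the assumptions of Theorem~\ref{thm:rate} hold, and take the design $\{(1,2,3)\}$. Let $t\to\infty$. Let $N\in\cN$ and $\eps$ depend on $t$ in any way such that $|\eps-1/N|=o(\gamma_t^{1/2})$. Then $c\gamma_tI\preceq\hat\Sigma_t\preceq C\gamma_tI$ with probability tending to one, and
\[
\hat\Sigma_t^{-1/2}(\hat\theta_t-\theta_0)\xrightarrow{\ \mathrm d\ }\mathrm N(0,I).
\]
\end{theorem}
\begin{proof} See Appendix~\ref{app:clt}. \end{proof}

\begin{remark}
For $\eps=1/N$, the size $N=N(t)$ is arbitrary. Hence, for every $u>0$,
\[
\lim_{t\to\infty}\ \sup_{N\in\cN}\Big|\mathbb P\big(|\hat\Sigma_t^{-1/2}(\hat\theta_t-\theta_0)|^2\le u\big)-\mathbb P(\chi_p^2\le u)\Big|=0 .
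\]
The resulting confidence regions are valid even on the time scale of metastable transitions. It also follows that the mean square error is of exact order $\gamma_t$ for large $t$, uniformly in $N\in\cN$.
\end{remark}

For convex potentials, we recover the limit in \cite[Theorem 37]{SKP} under a weaker condition on $N$. Let $\bar x^1,\bar x^2,\bar x^3$ be independent stationary solutions of $\dd\bar x^i=B(\theta_0,\bar x^i,\pi)\,\dd t+\sigma\,\dd w^i$. Set
\[
S_t^\infty=\int_0^tg(\theta_0,\bar x_s^1,\bar x_s^2)\Lambda\big[\dd\bar x_s^1-b(\theta_0,\bar x_s^1,\bar x_s^3)\,\dd s\big],\qquad
\bar\Gamma=\lim_{T\to\infty}\frac1T\,\E\big[S_T^\infty (S_T^{\infty})^\top\big].
\]

\begin{corollary}\label{cor:convex}
In the setting of Proposition~\ref{prop:conv}(d), take one triple, and suppose that Assumption~\ref{a:lr} holds with $\frac{\dd}{\dd t}\gamma_t^{-1}\to\ell$. Let $t,N\to\infty$. If $\eps=1/N$, or if $\eps=0$ and $N^2\gamma_t\to\infty$, then $\gamma_t^{-1/2}(\hat\theta_t-\theta_0)$ converges in law to $\mathrm N(0,\bar\Sigma)$, where
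\[
\partial_\theta^2\mathcal L(\theta_0)\,\bar\Sigma+\bar\Sigma\,\partial_\theta^2\mathcal L(\theta_0)-\ell\,\bar\Sigma=\bar\Gamma .
\]
\end{corollary}
\begin{proof} See Appendix~\ref{app:clt}. \end{proof}

\section{Examples}\label{sec:examples}
In each example, the initial values are i.i.d.\ from a fixed law with finite moments.

\subsection{Quadratic Confinement, Quadratic Interaction}
This model shows that our results for the original estimator are sharp.

\begin{proposition}\label{prop:sharp}
Let $d=p=1$, $\sigma=1$, $b(\theta,x,y)=-\theta x-(x-y)$ and $\theta_0>0$. Then Assumptions~\ref{a:reg}--\ref{a:mom} and \ref{a:conv} hold for all $N\ge3$, with $\eta=1/(2\theta_0+2)$. Take one triple, $\eps=0$, and a learning rate satisfying Assumption~\ref{a:lr}. As $t,N\to\infty$,
\[
\E\hat\theta_t-\theta_0=-\frac1N+o\Big(\gamma_t^{1/2}+\frac1N\Big),\qquad \E|\hat\theta_t-\theta_0|^2\asymp\gamma_t+\frac1{N^2}.
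\]
If $N^2\gamma_t$ stays bounded, then $\gamma_t^{-1/2}(\hat\theta_t-\theta_0)$ does not converge to a centred normal law.
\end{proposition}
\begin{proof} See Appendix~\ref{app:sharp}. \end{proof}

\subsection{Double-Well Confinement, Quadratic Interaction}
Let $d=1$, $\sigma>0$ and $b(\theta,x,y)=-\theta_1x^3+\theta_2x-J(x-y)$, where $J$ is known and $\theta_{0,1}>0$. For $J,\theta_{0,2}>0$ and small $\sigma$, there are several mean-field equilibria \cite{Dawson}. Since $(x-x')(x^3-x'^3)\ge(x-x')^4/4$, condition \eqref{eq:diss} holds for all $J$ and $\theta_{0,2}$. The components of $G=(-x^3,x)^\top$ are linearly independent, so Proposition~\ref{prop:conv}(c) applies. Hence Theorems~\ref{thm:rate} and \ref{thm:clt} hold with $\cN=\{3,4,\dots\}$ for every $\sigma>0$, including the critical value.

\subsection{Stochastic FitzHugh--Nagumo Model}
Let $x=(v,r)$, $y=(v',r')$ and $\sigma=\mathrm{diag}(\sigma_1,0)$ with $\sigma_1>0$. Let
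\[
b(\theta,x,y)=\big(\theta_1(v-v^3/3-r)-\theta_2(v-v'),\ \ v+c_1-c_2r\big),
\]
where $c_1$ and $c_2>0$ are known and $\theta_{0,1}>0$. Mean-field equations of this type can have stable periodic solutions \cite{LP}. Assumption~\ref{a:noise} holds with $Dx+a=(0,v+c_1-c_2r)$. Condition \eqref{eq:diss} holds for the inner product $vv'+\theta_{0,1}rr'$, in which the terms coupling $v$ and $r$ cancel. The functions $v-v^3/3-r$ and $v-\int v'\,\dd\mu$ are linearly independent for every $\mu$. Hence Theorems~\ref{thm:rate} and \ref{thm:clt} again hold with $\cN=\{3,4,\dots\}$.

\section{Conclusion}\label{sec:conclusion}
Three particles suffice for consistent online estimation and for confidence regions, uniformly in the size of the system. Some questions remain. The exact correction requires $N$ to be known, although Theorem~\ref{thm:rate} also bounds the effect of a wrong value. Our conditions exclude, for large $N$, parameters which are unidentifiable in some stationary regime, even an unstable one. Finally, we have not tried to minimise the asymptotic covariance.

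\appendix

\section{Proofs of the Preliminary Results}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
Use the norm of the given inner product, and let $q$ be even. By It\^o's formula and the first inequality in \eqref{eq:diss}, the drift of $|x_t^1-x_t^j|^q$ is at most $C-c|x_t^1-x_t^j|^q$. By the second, $Q_t=\mu_t^N(|\cdot|^2)$ has drift at most $C-cQ_t$. Also $\dd\langle Q\rangle_t\le CQ_t\,\dd t$, so the drift of $Q_t^{q/2}$ is at most $C-cQ_t^{q/2}$. Hence there is no explosion, and
\[
\E_{\bx}|x_t^1-x_t^j|^q\le C+e^{-ct}|x^1-x^j|^q,\qquad \E_{\bx}Q_t^{q/2}\le C+e^{-ct}\mu^{\bx}(|\cdot|^q).
\]
The claim follows from $|x_t^1|\le N^{-1}\sum_j|x_t^1-x_t^j|+Q_t^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Write $U=U_q$, and write $\bx\sim\by$ if $\by$ is a permutation of $\bx$. By \eqref{eq:lyap}, there are $T,R>0$, independent of $N$, with $P_TU\le U/4+R$.

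\emph{Step 1: minorisation.} Let $\bx\sim\by$ and $U(\bx)+U(\by)\le8R$. Write $y^i=x^{\tau(i)}$, and let $\mathcal I=\{1,2,3\}\cup\tau(\{1,2,3\})$. After permuting $y^4,\dots,y^N$, which changes no tagged function, we may suppose that $\tau$ permutes $\mathcal I$ and fixes all other labels. The set $\mathcal I$ has at most six elements, and $|x^l|+|y^l|\le C$ for $l\in\mathcal I$. We claim that $P_T(\bx,\cdot)$ and $P_T(\by,\cdot)$ have a common component of mass $\varrho\in(0,1)$, where $\varrho$ does not depend on $N$, $\bx$ or $\by$.

By the rank condition, for each $l\in\mathcal I$ there are deterministic functions $e^l,u^l$ on $[0,T]$, bounded by $C$, such that
\[
\dot e^l=De^l+\sigma u^l,\qquad e_0^l=y^l-x^l,\qquad e_T^l=0 .
\]
Set $e^l=u^l=0$ for $l\notin\mathcal I$. Write $b(\theta_0,x,y)=Dx+a+\sigma b_0(x,y)$, where $|b_0(x,y)|\le C(1+|x|^m+|y|^m)$. Let $\bx_t$ solve \eqref{eq:ips} from $\bx$. Then $(x_t^l+e_t^l)_l$ starts at $\by$, equals $\bx_T$ at time $T$, and solves \eqref{eq:ips} with $w^l$ replaced by $w^l+\int_0^\cdot\psi_t^l\,\dd t$, where
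\[
\psi_t^l=u_t^l+\frac1N\sum_{j=1}^N\big[b_0(x_t^l,x_t^j)-b_0(x_t^l+e_t^l,x_t^j+e_t^j)\big].
\]
If $l\notin\mathcal I$, only the terms with $j\in\mathcal I$ are non-zero, so $|\psi_t^l|\le CN^{-1}\sum_{j\in\mathcal I}(1+|x_t^l|^m+|x_t^j|^m)$. Adding the at most six terms with $l\in\mathcal I$, we get
\[
\sum_{l=1}^N|\psi_t^l|^2\le C\Big(1+\sum_{j\in\mathcal I}|x_t^j|^{2m}+\mu_t^N(|\cdot|^{2m})\Big).
\]
The right side has expectation at most $C$, by Assumption~\ref{a:mom}.

The law of a Brownian motion with adapted drift $\psi$ has relative entropy at most $\frac12\E\int_0^T|\psi_t|^2\dd t$ with respect to Wiener measure \cite[Proposition 1]{Lehec}. Since the noise is additive, the solution of \eqref{eq:ips} from $\by$ is a fixed measurable function of the driving path. Thus $\mathrm{KL}(P_T(\bx,\cdot)\,\|\,P_T(\by,\cdot))\le C$. The claim follows from the inequality $\int\min(\dd P,\dd Q)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ \cite[Lemma 2.6]{Tsybakov}.

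\emph{Step 2: contraction.} Let $\beta=\varrho/(2R)$. For tagged $f$ with $f/U$ bounded, define
\[
[f]=\sup_{\bx\sim\by}\frac{|f(\bx)-f(\by)|}{2+\beta U(\bx)+\beta U(\by)} .
\]
Suppose that $[f]\le1$. The symmetric function $f_0(\bx)=\min_{\by\sim\bx}(1+\beta U(\by)-f(\by))$ satisfies $|f+f_0|\le1+\beta U$. Since $P_Tf_0$ is symmetric, $[P_Tf]=[P_T(f+f_0)]$. We may therefore assume that $|f|\le1+\beta U$.

Let $\bx\sim\by$ and $u=U(\bx)+U(\by)$. If $u>8R$, then
\[
|P_Tf(\bx)-P_Tf(\by)|\le2+\beta(u/4+2R)\le2+\beta u/2\le\frac{2+4\beta R}{2+8\beta R}\,(2+\beta u).
\]
If $u\le8R$, we may use Step 1, because $P_Tf$ and $U$ are tagged. It gives
\[
|P_Tf(\bx)-P_Tf(\by)|\le2(1-\varrho)+\beta(u/4+2R)\le(1-\varrho/2)(2+\beta u).
\]
So $P_T$ contracts $[\cdot]$ by a factor smaller than one and independent of $N$.

If $|f|\le U$, then $[P_sf]\le C$ for $s\le T$, by \eqref{eq:lyap}. Hence $[P_tf]\le Ce^{-ct}$ for all $t$. We now average over $\by\sim\bx$, and use $\Sym U\le4U$ and $\Sym P_t=P_t\Sym$. This proves (a).

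For fixed $N$, Step 1 with $\mathcal I=\{1,\dots,N\}$ applies to any $\bx,\by$ with $U(\bx)+U(\by)\le8R$, with $\varrho$ depending on $N$. Step 2 then applies with the supremum over all pairs and with $f_0$ constant. This gives (b), as in \cite{HM}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
(a) By integrating along the segment from $\theta_0$ to $\theta$, it suffices to find $n$ such that
\[
\E_{\bx}\int_0^Tu^\top\partial_\theta^2L(\theta,\mu_s^N)u\,\dd s\ge(\eta_0+1/n)T-nU_{2n}(\bx)
\]
for all $N\ge n$, all $\theta,\bx,T$ and all unit vectors $u$. Suppose that for each $n$ this fails at some $(N_n,\theta^n,\by_n,\tau_n,u_n)$. By \eqref{eq:lyap}, the left side is at least $-C(T+U_{q_0}(\bx))$ for a fixed $q_0$. Also $U_q\le5U_{2n}$ for $q\le2n$. It follows that $U_{2n}(\by_n)=O(\tau_n/n)$, and in particular $\tau_n\to\infty$.

Start the system at $\by_n$, and let $\nu_t^n$ be its empirical measure at time $t$ plus an independent uniform time in $[0,\tau_n]$. By \eqref{eq:lyap}, $\E\nu_t^n(|\cdot|^q)$ is bounded in $n$ and $t$, for each $q$. For $\varphi\in C_c^\infty$ or $\varphi=|\cdot|^2$, It\^o's formula shows that $\nu_t^n(\varphi)$ satisfies the weak form of \eqref{eq:fp}, up to a martingale whose bracket is of order $1/N_n$. It also gives $\E|\nu_t^n(\varphi)-\nu_s^n(\varphi)|^4\le C_\varphi|t-s|^2$ for $|t-s|\le1$. Hence $(\nu^n)$ is tight, and the moment bounds allow us to pass to the limit in \eqref{eq:fp}. Any limit $(\mu_t)$ is stationary because $\tau_n\to\infty$, so it is a stationary regime. Along a subsequence, also $\theta^n\to\theta$ and $u_n\to u$. Then $\E\,u^\top\partial_\theta^2L(\theta,\mu_0)u\le\eta_0$, a contradiction.

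(b) Apply Theorem~\ref{thm:mix}(b) to $\partial_\theta^2L(\theta,\mu^{\bx})$ and integrate in time.

(c) We use the superposition principle \cite[Theorem 2.5]{Trevisan}. It states that a weakly continuous probability solution of a Fokker--Planck equation, whose coefficients are integrable against it in space and time, is the flow of marginals of a weak solution of the corresponding SDE. So almost every path of a stationary regime is the flow of marginals of a solution of
\[
\dd x_t=(Dx_t+a)\,\dd t+\sigma\Big(\int b_0(x_t,y)\,\mu_t(\dd y)\,\dd t+\dd w_t\Big).
\]
The drift in the last bracket is square integrable on $[0,1]$ along every continuous path. By Girsanov's theorem \cite[Chapter 7]{LS}, $\mu_1$ is equivalent to the law at time one of the linear equation, which has a positive density by the rank condition. Thus $\mu_1$ has full support, and
\[
u^\top\partial_\theta^2L(\theta,\mu_1)u=\int|\Lambda^{1/2}G(\theta_0,x,\mu_1)^\top u|^2\mu_1(\dd x)>0\qquad\text{for }u\ne0 .
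\]
By stationarity, (a) applies with $\eta_0=0$.

Finitely many $N$ remain. For these, $\pi^N$ has full support by the same argument. So (b) applies, unless there is $u\neq0$ with $\sum_j\Lambda g(\theta_0,x^1,x^j)^\top u=0$ for all $\bx$. In that case, taking all particles equal, and then $x^2=\dots=x^N$, gives $\Lambda g^\top u\equiv0$. This contradicts the hypothesis.

(d) Under these assumptions, $\mathcal L$ is bounded and strongly convex on $\Theta$, so $\Theta$ is bounded. Assumptions~\ref{a:reg} and \ref{a:noise} are then immediate. At $\theta_0$, the potential $W$ is even and convex, and
\[
\langle x-x',\nabla V(x)-\nabla V(x')\rangle\ge cs^\alpha(|x-x'|^2-s^2)\qquad\text{for all }s\in(0,1).
\]
This gives \eqref{eq:diss}, since the contributions of $W$ are non-positive.

As in (c), represent a path of a stationary regime by a solution $x_t$ of the mean-field SDE. Following \cite{CGM}, couple it synchronously with a stationary solution $\bar x_t$. After symmetrisation, $W$ again contributes a non-positive term, so
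\[
\tfrac{\dd}{\dd t}\E|x_t-\bar x_t|^2\le-2cs^\alpha\big(\E|x_t-\bar x_t|^2-s^2\big)\qquad\text{for all }s\in(0,1).
\]
Thus $\mu_t\to\pi$. By stationarity, $\mu_0=\pi$ almost surely, and (a) applies.
\end{proof}

\section{Proof of the Convergence Rate}\label{app:rate}

\subsection{Conventions}
We use the blocks $I_n=[t_n,t_{n+1}]$ from \eqref{eq:blocks}. Let $z_t=\hat\theta_t-\theta_0$ and $\delta=|\eps-1/N|$. From now on, a block index $n$ on $\gamma$, $\hat\theta$, $z$, $\bx$, $\hat\Sigma$ or $\cF$ means evaluation at $t_n$, and $\E_n=\E[\,\cdot\,|\,\cF_n]$. Put $h_n=\gamma_nT_n$. By Assumption~\ref{a:lr},
\begin{equation}\label{eq:ratio}
h_n\asymp\gamma_n^{1/3},\qquad \gamma_n/\gamma_{n+1}\le1+(\ell+o(1))h_n,\qquad \gamma_s=\gamma_n(1+O(h_n))\ \text{ on }I_n .
\end{equation}

We write $\cO(a)$ for a random variable whose $\mathrm L^r$ norm is at most $C_ra$ for every finite $r$. The constants are uniform in $n$, $t\in I_n$, $N$, $\eps$ and the design. For example, $U_q(\bx_t)=\cO(1)$. An event is \emph{negligible} if its probability is $O(\gamma_n^k)$ for every $k$, with the same uniformity. We often use two facts. An $\cO(1)$ variable exceeds a fixed negative power of $h_n$ only on a negligible event. Its product with the indicator of a negligible event is $\cO(\gamma_n^k)$ for every $k$.

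For tagged $f$, let $f^{ijk}$ be $f$ evaluated with the particles $i,j,k$ in the first three places. Let $f^{\cC}$ be the average of $f^{ijk}$ over $\cC$. Since $H_\eps$ is a polynomial in $\eps$, \eqref{eq:exact} gives, for some $q$,
\begin{equation}\label{eq:decomp}
H_\eps^{\cC}(\theta,\bx)=\partial_\theta L(\theta,\mu^{\bx})+R(\theta,\bx)+F^{\cC}(\theta,\bx),\qquad F=H_\eps-\Sym H_\eps,\qquad |R|\le C\delta U_q .
\end{equation}
Moreover, $|\partial_\theta L(\theta,\mu^{\bx})|\le C|\theta-\theta_0|U_q(\bx)$.

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lem:fluct}
Let $f(\theta,\cdot)$ be tagged and $C^1$ in $\theta$, with $\Sym f=0$ and $|f|+|\partial_\theta f|\le CU_q$. Let $a_s$ be deterministic, with $|a_s|\le1$. Then, for $t\in I_n$,
\[
\sup_\theta\Big|\int_{t_n}^ta_sf^{\cC}(\theta,\bx_s)\,\dd s\Big|=\cO\big(\sqrt{T_n/M}\big),\qquad
\sup_\theta\Big|\int_{t_n}^ta_sP_{s-t_n}f^{\cC}(\theta,\bx_n)\,\dd s\Big|=\cO(M^{-1/2}).
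\]
\end{lemma}

\begin{proof}
We first show that, if $\phi$ is tagged, $\Sym\phi=0$, and $X$ is an exchangeable configuration, then
\begin{equation}\label{eq:sample}
\|\phi^{\cC}(X)\|_r\le C_rM^{-1/2}\|\phi(X)\|_r,\qquad r\ge2 .
\end{equation}
We use Maurey's martingale \cite{Maurey}. We may assume that $\cC$ uses the labels $1,\dots,M'$, where $M'\le3M$. Let $\tau$ be an independent uniform permutation, and let $Z(\tau)=M\phi^{\cC}(X^{\tau(1)},\dots,X^{\tau(N)})$. Let $\mathcal H_l$ be generated by $X,\tau(1),\dots,\tau(l)$. Then $\E[Z|\mathcal H_0]=0$ and $\E[Z|\mathcal H_{M'}]=Z$. Moreover, $\E[Z|\mathcal H_{l-1}]$ is the average over $j\in\{l,\dots,N\}$ of $\E[Z(\tau\circ(l\,j))|\mathcal H_l]$. A transposition changes at most six terms of $Z$, so each martingale increment has $\mathrm L^r$ norm at most $12\|\phi(X)\|_r$. Burkholder's and Minkowski's inequalities give \eqref{eq:sample}.

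Fix $\theta$. Since $P_uf^{\cC}=(P_uf)^{\cC}$, Theorem~\ref{thm:mix}(a) and \eqref{eq:sample} give
\[
\big\|\E[f^{\cC}(\theta,\bx_s)\,|\,\cF_u]\big\|_r\le C_re^{-c(s-u)}M^{-1/2}\qquad\text{for times }u\le s .
\]
This proves the second bound for fixed $\theta$. For the first, condition the integral on the past at the times $t_n,t_n+1,\dots,t_{n+1}$. The initial value and the $T_n$ increments of this martingale are all $\cO(M^{-1/2})$, so Burkholder's inequality gives the bound.

The same bounds hold for $\partial_\theta f$. To take the supremum over $\theta$, use Morrey's inequality $\sup_\Theta|\varphi|^r\le C\int_\Theta(|\varphi|^r+|\partial_\theta\varphi|^r)\,\dd\theta$, valid for $r>p$.
\end{proof}

The lemma applies to both $F$ and $\partial_\theta F$.

\begin{lemma}\label{lem:rec}
Let $\kappa>0$ and $\lambda>\kappa\ell$. Let $s_n$ be the sum of $\gamma_n^\kappa$ and a fixed number of terms $a\gamma_n^k$, with $0\le a\le1$ and $0\le k\le\kappa$. Fix $n_0$, and let $e_n=\cO(1)$, $n_0\le n\le n_*$, be $\cF_n$-measurable random vectors. Suppose that, for $n<n_*$ and outside a negligible event,
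\[
|e_{n+1}|^2\le|e_n-d_n+\zeta_n+r_n|^2+|e_n|^2\cO(h_n^2),\qquad\langle e_n,d_n\rangle\ge\lambda h_n|e_n|^2 .
\]
Suppose also that $\E_n\zeta_n=0$ and
\[
|d_n|\le|e_n|\cO(h_n),\quad|\zeta_n|\le|e_n|\cO(h_n)+\cO(h_n^{1/2}s_n),\quad|r_n|\le|e_n|\cO(h_n^2)+\cO(h_ns_n).
\]
Then $e_n=\cO(s_n)$, with constants independent of $n_*$ and of the coefficients $a$.
\end{lemma}

\begin{proof}
Drop the index $n$ and let $Z=|e|^2$. We expand the square and use $Z\cO(h^2)\le h^{7/4}Z+\cO(hs^2)$. Negligible events also contribute $\cO(hs^2)$, since $s\ge\gamma^\kappa$. Thus $|e_{n+1}|^2\le Z+X$ everywhere, where
\[
X=(-2\lambda h+h^{7/4})Z+2\langle e,\zeta\rangle+Z^{1/2}\cO(hs)+\cO(hs^2).
\]
Fix an integer $j\ge2$ and let $u_n=\|e_n\|_{2j}$. By H\"older's inequality and $\E_n\zeta=0$,
\[
\E[Z^{j-1}X]\le(-2\lambda h+h^{7/4})u^{2j}+Ch\,(su^{2j-1}+s^2u^{2j-2}).
\]
Since $Z\cO(h)\le h^{3/4}Z+\cO(hs^2)$, we also have $\|X\|_j\le C(h^{3/4}u^2+h^{1/2}su+hs^2)$. Now use
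\[
(Z+X)^j\le Z^j+jZ^{j-1}X+C(Z^{j-2}X^2+|X|^j)
\]
and Young's inequality. For $\kappa\ell<\lambda''<\lambda'<\lambda$ and all large $n$, we obtain
\[
u_{n+1}^{2j}\le(1-2j\lambda'h_n)u_n^{2j}+Ch_ns_n^{2j}.
\]
By \eqref{eq:ratio}, $s_{n+1}^{2j}\ge(1-2j\lambda''h_n)s_n^{2j}$ for large $n$. So the bound $u_n^{2j}\le C's_n^{2j}$ passes from $n$ to $n+1$ if $C'$ is large. The finitely many earlier indices are covered by $e_n=\cO(1)$.
\end{proof}

We next describe the estimator over one block. Let $s_n=\sqrt{\gamma_n/M}+\delta+\gamma_n^\kappa$ and $r_*=\frac13\mathrm{dist}(\theta_0,\partial\Theta)$. For $t\in I_n$, define
\[
\mathcal M_t=\frac1M\sum_{(i,j,k)\in\cC}\int_{t_n}^t\gamma_s\,g_\eps^{ij}(\hat\theta_s,\bx_s)\Lambda\sigma\,\dd w_s^i,\qquad
Y_t=-\int_{t_n}^t\gamma_sH_\eps^{\cC}(\hat\theta_n,\bx_s)\,\dd s+\mathcal M_t .
\]

\begin{lemma}\label{lem:block}
For $t\in I_n$, both $|Y_t|$ and $|z_t-z_n|$ are $\cO(h_n)$, and both are at most $|z_n|\cO(h_n)+\cO(h_n^{1/2}s_n)$. There is a remainder $\rho_t$ with $|\rho_t|\le|z_n|\cO(h_n^2)+\cO(h_n^{3/2}s_n)$ such that, outside a negligible event,
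\[
|z_t|^2\le|z_n+Y_t+\rho_t|^2+|z_n|^2\cO(h_n^2),\qquad\text{and}\qquad z_t=z_n+Y_t+\rho_t\ \text{ if }|z_n|\le r_* .
\]
\end{lemma}

\begin{proof}
Each Brownian motion occurs in at most three terms of $\mathcal M$. Hence $\mathrm{tr}\langle\mathcal M\rangle_{t_{n+1}}=\cO(h_n\gamma_n/M)$. The bounds on $Y_t$ follow from this, \eqref{eq:decomp} and Lemma~\ref{lem:fluct}.

Define $\tilde Y$ like $Y$, with $\hat\theta_s$ in place of $\hat\theta_n$, and let $\rho=\tilde Y-Y$. Then $\dd z_t=\dd\tilde Y_t-\dd K_t$. By It\^o's formula and \eqref{eq:refl},
\[
|z_t-z_n|^2\le Q_t,\qquad|z_t|^2\le|z_n|^2+2\langle z_n,\tilde Y_t\rangle+Q_t,
\]
where $Q_t=2\int_{t_n}^t\langle z_s-z_n,\dd\tilde Y_s\rangle+\mathrm{tr}\langle\mathcal M\rangle_t$. The variable $W=\sup_{I_n}|z_t-z_n|$ is bounded. The H\"older and Burkholder--Davis--Gundy inequalities give
\[
\|W\|_{2r}^2\le\big\|\sup\nolimits_{I_n}|Q_t|\big\|_r\le C_r(h_n\|W\|_{2r}+h_n^2).
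\]
So $W=\cO(h_n)$ and $\sup_{I_n}|Q_t|=\cO(h_n^2)$. In particular, the event $\{W>r_*\}$ is negligible.

Outside this event there are two cases. If $|z_n|\le r_*$, the boundary is not reached, and $z_t=z_n+\tilde Y_t$. If $|z_n|>r_*$, then $W\le|z_n|\cO(h_n)$ and $|Q_t|\le|z_n|^2\cO(h_n^2)$. In both cases,
\[
|z_t|^2\le|z_n+\tilde Y_t|^2+|z_n|^2\cO(h_n^2),\qquad|z_t-z_n|\le|\tilde Y_t|+|z_n|\cO(h_n).
\]

It remains to bound $\rho$. Let $k_s=\sup_\theta|\partial_\theta H_\eps^{\cC}(\theta,\bx_s)|=\cO(1)$ and $J=\int_{I_n}\gamma_sk_s|z_s-z_n|\,\dd s$. Then $|\rho_t|\le J$. The last display gives
\[
J\le\int_{I_n}\gamma_sk_s\big(|Y_s|+|z_n|\cO(h_n)\big)\dd s+J\int_{I_n}\gamma_sk_s\,\dd s .
\]
The final integral is at most $1/2$ outside a negligible event. Hence $J\le|z_n|\cO(h_n^2)+\cO(h_n^{3/2}s_n)$. This gives the bound on $\rho_t$ and the second bound on $|z_t-z_n|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
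Choose $\lambda\in(\kappa\ell,\eta)$. Write $Y,\rho$ for the values of $Y_t,\rho_t$ at the end of $I_n$. We apply Lemma~\ref{lem:rec} to $e_n=z_n$, with
\[
d_n=\gamma_n\E_n\int_{I_n}\partial_\theta L(\hat\theta_n,\mu_s^N)\,\dd s,\qquad\zeta_n=Y-\E_nY,\qquad r_n=\rho+\E_nY+d_n .
\]
By the Markov property and Assumption~\ref{a:conv},
\[
\langle z_n,d_n\rangle\ge\gamma_n\big(\eta T_n-CU_q(\bx_n)\big)|z_n|^2,
\]
which is at least $\lambda h_n|z_n|^2$ outside a negligible event. By \eqref{eq:ratio}, \eqref{eq:decomp} and the second bound of Lemma~\ref{lem:fluct},
\[
|\E_nY+d_n|\le|z_n|\cO(h_n^2)+\cO(h_n\delta+\gamma_nM^{-1/2}).
\]
Here $\gamma_nM^{-1/2}\le Ch_n^{3/2}s_n$. The other hypotheses follow from Lemma~\ref{lem:block}. Thus $z_n=\cO(s_n)$. Lemma~\ref{lem:block} and \eqref{eq:ratio} extend the bound to all $t\in I_n$. \qed

\section{Proof of the Central Limit Theorem}\label{app:clt}

It suffices to treat two cases, since every sequence has a subsequence of one of these types.
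\begin{itemize}
\item Case I: $N\to\infty$. Let $\cE_n$ be the $\sigma$-field generated by $\mu_{t_n}^N$, and let $\omega=N^{-1/2}$.
\item Case II: $N$ is constant. Let $\cE_n$ be trivial, and let $\omega=0$. The constants in $\cO(\cdot)$ may depend on $N$.
\end{itemize}
We will apply the martingale central limit theorem in the filtration $\cG_n=\cF_n\vee\bigvee_{l\ge0}\cE_l$. In Case I, this conditions on the empirical measure at all block times, past and future. For that reason we need to know nothing about how it evolves.

Fix $\lambda\in(\ell/2,\eta)$ and $\nu\in(0,1/6]$ with $(1/2+\nu)\ell<\lambda$. With all coefficients evaluated at $\theta_0$, define
\[
S_t^{ijk}=\int_0^tg_{1/N}^{ij}\Lambda\big[\dd x_s^i-b_{1/N}^{ijk}\,\dd s\big],\qquad S=S^{123},
\]
\[
\xi_n=\gamma_n(S_{t_{n+1}}-S_{t_n}),\qquad\tilde A_n=\gamma_n\int_{I_n}\partial_\theta^2L(\theta_0,\mu_s^N)\,\dd s .
\]
The drift of $S$ is $-H_{1/N}(\theta_0,\cdot)$, whose symmetrisation vanishes by \eqref{eq:exact}. So Lemma~\ref{lem:fluct} gives $\xi_n=\cO(\sqrt{h_n\gamma_n})$ and $\E_n\xi_n=\cO(\gamma_n)$. By \eqref{eq:avg},
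\begin{equation}\label{eq:RB}
\frac1{(N-1)(N-2)}\sum_{j\ne i}\sum_{k\ne i,j}S_t^{ijk}=\int_0^tG(\theta_0,x_s^i,\mu_s^N)\Lambda\sigma\,\dd w_s^i .
\end{equation}

\begin{lemma}\label{lem:env}
(a) There are $\cE_n$-measurable symmetric matrices $A_n$ and $\Gamma_n$ such that
\[
\lambda h_nI\preceq A_n\preceq Ch_nI,\qquad\lambda h_n\gamma_nI\preceq\Gamma_n\preceq Ch_n\gamma_nI,
\]
\[
\E_n\tilde A_n=A_n+\cO(\gamma_n),\qquad\E_n[\xi_n\xi_n^\top]=\Gamma_n+\cO(\gamma_n^2).
\]
(b) The variable $m_n=\E[\xi_n|\cG_n]$ is $\cF_{n+1}$-measurable, and $m_n=\cO(\gamma_n+\omega\sqrt{h_n\gamma_n})$.
\end{lemma}

\begin{proof}
(a) For tagged $\phi$ with $|\phi|\le CU_q$, we have
\begin{equation}\label{eq:forget}
P_u\phi(\bx_n)-\E[P_u\phi(\bx_n)\,|\,\cE_n]=\cO(e^{-cu}).
\end{equation}
In Case II, this follows from Theorem~\ref{thm:mix}(b). In Case I, the conditional expectation equals $\Sym P_u\phi(\bx_n)$ by exchangeability, so it follows from Theorem~\ref{thm:mix}(a).

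For an integer $T$, the Markov property gives $\E_{\bx}[S_TS_T^\top]=\sum_{u=0}^{T-1}P_u\phi_{T-u}(\bx)$, where
\[
\phi_k(\bx)=\E_{\bx}\big[S_1S_1^\top+S_1(S_k-S_1)^\top+(S_k-S_1)S_1^\top\big].
\]
Theorem~\ref{thm:mix}(a) gives $|\E_{\by}S_{k-1}|\le CU_q(\by)$ for all $k$ and $\by$. Hence the tagged functions $\phi_k$ are bounded by $CU_q$ uniformly in $k$, after increasing $q$.

Let $A_n^0=\E[\tilde A_n|\cE_n]$ and $\Gamma_n^0=\E[\xi_n\xi_n^\top|\cE_n]$. By \eqref{eq:forget}, these matrices satisfy the two stated approximations. Given $\cE_n$, the increments of the $S^{1jk}$ over $I_n$ all have the same law. Jensen's inequality, \eqref{eq:RB} and the identity $\Lambda\sigma\sigma^\top\Lambda=\Lambda$ therefore give $\Gamma_n^0\succeq\gamma_nA_n^0$. Let $u_n=\E[U_q(\bx_n)|\cE_n]$. Letting $\theta\to\theta_0$ in Assumption~\ref{a:conv}, and using \eqref{eq:lyap} for the upper bound, we get
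\[
\gamma_n(\eta T_n-Cu_n)I\preceq A_n^0\preceq\gamma_n^{-1}\Gamma_n^0\preceq C\gamma_n(T_n+u_n)I .
\]
The event $\{Cu_n>(\eta-\lambda)T_n\}$ is negligible and belongs to $\cE_n$. On it, set $A_n=\lambda h_nI$ and $\Gamma_n=\gamma_nA_n$. Elsewhere, set $A_n=A_n^0$ and $\Gamma_n=\Gamma_n^0$.

(b) In Case II, $m_n=\E_n\xi_n$, and we are done. Consider Case I. Given $\cF_{n+1}$, the law of the later empirical measures depends only on $\mu_{t_{n+1}}^N$. Hence $m_n=\E[\xi_n|\cF_n\vee\cE_{n+1}]$. By the Markov property, this equals $\E[\xi_n|\bx_n,\mu_{t_{n+1}}^N]$.

Let $\bar S$ be the average of $S^{ijk}$ over all triples, and let $S'=S-\bar S$. By \eqref{eq:RB}, $\bar S$ is an average of $N$ orthogonal martingales. Its contribution to $m_n$ is thus $\cO(\gamma_n\sqrt{T_n/N})=\cO(\omega\sqrt{h_n\gamma_n})$.

Now let $\psi$ be symmetric with $|\psi|\le1$, and let $0\le u<T$ be integer times. Then
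\[
\E_{\bx}\big[(S_{u+1}'-S_u')\psi(\bx_T)\big]=P_u\phi(\bx),\qquad\text{where }\phi(\by)=\E_{\by}[S_1'\,\psi(\bx_{T-u})].
\]
The function $\phi$ is tagged, $|\phi|\le CU_q$, and $\Sym\phi=0$. By Theorem~\ref{thm:mix}(a), the left side is at most $Ce^{-cu}U_q(\bx)$ in norm. Take the supremum over $\psi$, and integrate against the law of $\bx_n$. This shows that
\[
\E\big[S_{t_n+u+1}'-S_{t_n+u}'\,\big|\,\bx_n,\mu_{t_{n+1}}^N\big]
\]
has $\mathrm L^1$ norm at most $Ce^{-cu}$. It is also $\cO(1)$. By interpolation, it decays exponentially in $u$ in every $\mathrm L^r$. Summing over $u<T_n$, the contribution of $S'$ to $m_n$ is $\cO(\gamma_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Define $n_*$ by $t\in[t_{n_*},t_{n_*+1})$. We consider only $n\le n_*$, so we may assume that $\delta\le\gamma_n^{1/2}$.

\emph{Step 1: linearisation.} By Theorem~\ref{thm:rate}, $z_s=\cO(\gamma_n^{1/2})$ on $I_n$. Thus $\{|z_n|>r_*\}$ is negligible, and Lemma~\ref{lem:block} gives $z_{n+1}=z_n+Y+\cO(h_n^{3/2}\gamma_n^{1/2})$.

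Insert \eqref{eq:decomp} into $Y$. The term containing $\partial_\theta L$ equals $-\tilde A_nz_n+\cO(h_n\gamma_n+h_n^2\gamma_n^{1/2})$, by Taylor's formula and \eqref{eq:ratio}. The term containing $R$ is $\cO(h_n\delta)$. In the term containing $F$ and in $\mathcal M$, replace the estimate by $\theta_0$ and $\gamma_s$ by $\gamma_n$. The error is $\cO(\sqrt{h_n\gamma_n}\,(\gamma_n^{1/2}+h_n))$, by Lemma~\ref{lem:fluct} for $\partial_\theta F$ and $F$, and by the Burkholder--Davis--Gundy inequality. Then replace $\eps$ by $1/N$, with an error $\cO(h_n\delta)$. We obtain
\begin{equation}\label{eq:lin}
z_{n+1}=(I-\tilde A_n)z_n+\xi_n+\cO(h_n\delta+h_n^{3/2}\gamma_n^{1/2}).
\end{equation}

\emph{Step 2: reference processes.} Let $\xi_n'=\xi_n-m_n$, and fix a large $n_0$. Starting from $y_{n_0}=0$, $V_{n_0}=0$ and $\Sigma_{n_0}=\gamma_{n_0}I$, define
\begin{align*}
y_{n+1}&=(I-A_n)y_n+\xi_n',\\
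V_{n+1}&=(I-A_n)V_n(I-A_n)+\xi_n'\xi_n'^\top,\\
\Sigma_{n+1}&=(I-A_n)\Sigma_n(I-A_n)+\Gamma_n .
\end{align*}
These processes are $(\cF_n)$-adapted. They are $\cO(1)$, because $\|I-A_n\|_{\mathrm{op}}\le1-\lambda h_n$ and the inputs are $\cO(h_n)$. Since $\ell<2\lambda$, Lemma~\ref{lem:env}(a), \eqref{eq:ratio} and induction give the deterministic bounds
\begin{equation}\label{eq:Sigma}
c\gamma_nI\preceq\Sigma_n\preceq C\gamma_nI .
\end{equation}
We take $n_0$ so large that $|\Sigma_n|\le1$ for $n\ge n_0$. We claim that
\begin{equation}\label{eq:three}
\begin{gathered}
z_n-y_n=\cO(\delta+\omega\gamma_n^{1/2}+\gamma_n^{1/2+\nu}),\\
V_n-\Sigma_n=\cO(\omega\gamma_n+\gamma_n^{1+\nu}),\qquad\hat\Sigma_n-\Sigma_n=\cO(\gamma_n^{1+\nu}).
\end{gathered}
\end{equation}
Each bound follows from Lemma~\ref{lem:rec}, with $e_n$ the difference and $s_n$ the claimed order. We use Lemma~\ref{lem:env} and $h_n^{1/2}\le C\gamma_n^\nu$ throughout. Write $\chi_n=\tilde A_n-\E_n\tilde A_n=\cO(h_n)$ and $\chi_n'=\xi_n\xi_n^\top-\E_n[\xi_n\xi_n^\top]=\cO(h_n\gamma_n)$.

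For $z_n-y_n$, take $d_n=A_ne_n$ and $\zeta_n=-\chi_nz_n+m_n-\E_n\xi_n$. By \eqref{eq:lin}, the remainder is $\cO(h_n\delta+h_n^{3/2}\gamma_n^{1/2})$.

For the two matrix differences, take $d_n=A_ne_n+e_nA_n$. Then $\langle e_n,d_n\rangle\ge2\lambda h_n|e_n|^2$, and $(1+\nu)\ell<2\lambda$. For $V_n-\Sigma_n$, take $\zeta_n=\chi_n'$, and note that $\xi_n'\xi_n'^\top=\xi_n\xi_n^\top+\cO(h_n\gamma_n(h_n+\omega))$.

Finally, consider $\hat\Sigma_n-\Sigma_n$. At $\theta_0$ and $\eps=1/N$, the integrand of $\hat A_n$ has symmetrisation $\partial_\theta^2L(\theta_0,\mu^{\bx})$, by \eqref{eq:avg}. So Lemma~\ref{lem:fluct} gives $\hat A_n=\tilde A_n+\cO(h_n^2)=A_n+\chi_n+\cO(h_n^2)$. By \eqref{eq:lin}, $\Delta_n\Delta_n^\top=\xi_n\xi_n^\top+\cO(h_n^{3/2}\gamma_n)$. The projection $\Pi$ in \eqref{eq:cov} keeps $\hat\Sigma_n$ bounded and does not increase the distance to $\Sigma_{n+1}$. We may therefore take $\zeta_n=\chi_n'-\chi_n\hat\Sigma_n-\hat\Sigma_n\chi_n$. Since $|\hat\Sigma_n|\le|e_n|+C\gamma_n$, the remainder is at most $|e_n|\cO(h_n^2)+\cO(h_n^{3/2}\gamma_n)$. This proves \eqref{eq:three}.

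\emph{Step 3: the martingale limit.} Let $n=n_*$, and let $u$ be a unit vector. Then $u^\top\Sigma_n^{-1/2}y_n=\sum_{l=n_0}^{n-1}X_l$, where
\[
X_l=u^\top\Sigma_n^{-1/2}(I-A_{n-1})\cdots(I-A_{l+1})\,\xi_l' .
\]
The matrices in this formula are $\cG_0$-measurable. Thus the $X_l$ are martingale differences for $(\cG_l)$. By \eqref{eq:Sigma} and \eqref{eq:three},
\[
\sum_lX_l^2=u^\top\Sigma_n^{-1/2}V_n\Sigma_n^{-1/2}u\longrightarrow1\qquad\text{in probability}.
\]
Also $\sum_l\E X_l^4\le C\gamma_n^{-2}a_n$, where $a_{n_0}=0$ and $a_{l+1}=(1-\lambda h_l)^4a_l+h_l^2\gamma_l^2$. Since $(2+\nu)\ell<4\lambda$, induction gives $a_n\le C\gamma_n^{2+\nu}$. Hence $\max_l|X_l|\to0$ in $\mathrm L^2$.

For a martingale difference array, these two conditions imply that $\sum_lX_l$ converges in law to $\mathrm N(0,1)$ \cite[Theorem 2.3]{McLeish}. So $\Sigma_n^{-1/2}y_n$ converges in law to $\mathrm N(0,I)$. By \eqref{eq:three} and Lemma~\ref{lem:block}, both $\gamma_t^{-1/2}(z_t-y_n)$ and $\gamma_t^{-1}(\hat\Sigma_t-\Sigma_n)$ tend to zero in probability. Together with \eqref{eq:Sigma}, this proves the theorem.
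\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
We are in Case I, and it suffices to show that $\Sigma_n/\gamma_n\to\bar\Sigma$ in probability. All limits are taken as $\min(n,N)\to\infty$. By \cite[Theorems 3.1 and 4.1]{CGM}, in the form given in \cite[Appendix A]{SKP}, we can choose the $\bar x^i$ so that $x_s^i-\bar x_s^i\to0$ and $\mu_s^N\to\pi$ in probability, uniformly in $s\ge t_n$. With the moment bounds, this gives $A_n/h_n\to\partial_\theta^2\mathcal L(\theta_0)$ in $\mathrm L^1$.

Let $Z_u$ and $Z_u^\infty$, $0\le u<T_n$, be the unit increments of $S$ and $S^\infty$ on $I_n$. In the same way, $\sup_u\|Z_u-Z_u^\infty\|_2\to0$. By Lemma~\ref{lem:env}(a),
\[
\frac{\Gamma_n}{h_n\gamma_n}=\frac1{T_n}\sum_{u,v}\E_n[Z_uZ_v^\top]+\cO(T_n^{-1}).
\]
By Theorem~\ref{thm:mix}(a), $\E_n[Z_uZ_v^\top]=\cO(e^{-c|u-v|})$. In the terms with $|u-v|\le k$, replace $Z$ by $Z^\infty$ and apply the $\mathrm L^1$ ergodic theorem. Letting $k\to\infty$ shows that the limit $\bar\Gamma$ exists and that $\Gamma_n/(h_n\gamma_n)\to\bar\Gamma$ in $\mathrm L^1$.

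Now $\gamma_n/\gamma_{n+1}=1+(\ell+o(1))h_n$. Hence the bounded matrices $e_n=\Sigma_n/\gamma_n-\bar\Sigma$ satisfy $\E|e_{n+1}|\le(1-ch_n)\E|e_n|+o(h_n)$. Since $\sum_nh_n\ge\int_0^\infty\gamma_s\,\dd s=\infty$, we conclude that $\E|e_n|\to0$.
\end{proof}

\section{Proof of Sharpness}\label{app:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Assumptions~\ref{a:reg} and \ref{a:noise} and condition \eqref{eq:diss} are clear. Let $\bar x$ and $v$ be the mean and variance of $\mu^{\bx}$. Here $H_0=(\theta-\theta_0)(x^1)^2-x^1(x^3-\bar x)$, so
\[
\partial_\theta L(\theta,\mu^{\bx})=(\theta-\theta_0)(v+\bar x^2),\qquad\Sym H_0=\partial_\theta L+\frac v{N-1}.
\]
By It\^o's formula, the expectations of $v$ and $v+\bar x^2$ converge exponentially fast, uniformly in $N$, to
\[
v_*=\frac{N-1}{2N(\theta_0+1)}\qquad\text{and}\qquad a_*=v_*+\frac1{2N\theta_0}\ge\eta .
\]
This gives Assumption~\ref{a:conv}.

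Let $s_n=\gamma_n^{1/2}+1/N$. By Theorem~\ref{thm:rate}, $z_n=\cO(s_n)$. We take expectations in Lemma~\ref{lem:block}. The event $\{|z_n|>r_*\}$ has probability $O(s_n^4)$, so it contributes $O(h_ns_n^2)$. The term containing $F$ contributes $O(\gamma_n)$, by Lemma~\ref{lem:fluct}. Thus
\[
\E z_{n+1}=(1-a_*h_n)\E z_n-\frac{h_nv_*}{N-1}+O\big(h_ns_n(h_n^{1/2}+s_n)\big).
\]
Without the error term, the fixed point of this recursion is
\[
z_*=-\frac{v_*}{(N-1)a_*}=-\frac{\theta_0}{N\theta_0+1}.
\]
Lemma~\ref{lem:rec} gives $\E z_n-z_*=O(N^{-2}+N^{-1}\gamma_n^\nu+\gamma_n^{1/2+\nu})=o(s_n)$. Lemma~\ref{lem:block} extends this to $t\in I_n$, which proves the expansion of the mean.

The upper bound on the mean square error is Theorem~\ref{thm:rate}. For the lower bound, pass to a subsequence. If $N^2\gamma_t\to\infty$, use Theorem~\ref{thm:clt}. If $N^2\gamma_t$ is bounded, use the expansion of the mean.

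In the latter case, $Nz_t$ is bounded in $\mathrm L^2$ and has mean tending to $-1$. Suppose that $\gamma_t^{-1/2}z_t$ had a centred normal limit. Along a subsequence on which $N\gamma_t^{1/2}$ converges, $Nz_t$ would then have a centred limit. This contradicts uniform integrability.
\end{proof}

\section{The Unconfined System}\label{app:unconfined}
Under \cite[Assumption 3(b)]{SKP}, we have $b(\theta,x,y)=-\nabla W(\theta,x-y)$ with $W$ even. The mean $\bar x_t$ of the particles is then a Brownian motion, so Assumption~\ref{a:mom} fails as stated. Theorems~\ref{thm:rate} and \ref{thm:clt} still hold for the estimator \eqref{eq:est}, run on the uncentred paths. Three changes are needed in the proofs.
\begin{enumerate}
\item Replace each $x^l$ by $x^l-\bar x$ in $U_q$ and in Assumption~\ref{a:mom}. The growth bounds remain valid, since $b$ depends only on differences. The moment bound follows from the first inequality in \eqref{eq:diss}, since $|x^1-\bar x|\le N^{-1}\sum_j|x^1-x^j|$.
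\item Restrict Theorem~\ref{thm:mix}(b) to translation-invariant functions, which are the only ones to which we apply it. In its proof, first translate $\bx$ and $\by$ to have mean zero.
\item In Proposition~\ref{prop:conv}(a) and (d), use the centred empirical measure. The limiting regimes then have mean zero. For two solutions with equal means, the coupling inequality in (d) is supplied by $W$ in place of $V$, as in \cite{CGM}.
\end{enumerate}

\end{document}
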